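\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\des}{\operatorname{Des}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
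\newcommand{\fz}{\mathfrak z}
\newcommand{\co}{\mathcal O}
\newcommand{\cd}{\mathcal D}

\begin{document}

\title{Strata and singular loci of regular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entire singular locus of every regular Hessenberg variety for the minimal indecomposable Hessenberg space, in all Lie types. This answers a question of Abe--Crooks and of Insko--Precup--Woo. We refine the Hessenberg--Schubert cells to strata indexed by parabolic subalgebras, whose closures are regular Hessenberg varieties of Levi subgroups, and decide smoothness along each stratum by a root-theoretic test. In type A the test compares greatest common divisors of characteristic polynomials. For larger Hessenberg spaces we show that a test of this kind need not exist. It does persist in codimension one, and this classifies the normal regular Hessenberg varieties for all indecomposable Hessenberg spaces.
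\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Insko, Precup, and Woo~\cite{IPW} recently described the cell closures and the singular torus-fixed points of regular Hessenberg varieties for the minimal indecomposable Hessenberg space. We strengthen both results. We divide their cells into strata that behave well under closure and intersection, and we use the strata to decide smoothness at every point.

Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subseteq B$, Weyl group $W$, roots $\Phi$, and simple roots $\Delta$. Write $g\cdot X$ for the adjoint action on the Lie algebra $\fg$. A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq \fg$ containing $\fb$. Together with $X\in\fg$ it defines the \emph{Hessenberg variety}~\cite{DPS}
\[
\Hess(X,H)=\{gB\in G/B\mid g^{-1}\cdot X\in H\}.
\]
One calls $H$ \emph{indecomposable} if it contains $H_\Delta:=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}$. We abbreviate $\Hess(X,H_\Delta)$ to $\Hess(X)$. An element is \emph{regular} if its centralizer has dimension $\dim T$. Up to conjugacy the regular elements are
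\[
X_J=S_J+\sum_{\alpha\in J}E_\alpha\qquad (J\subseteq \Delta),
\]
where the $E_\alpha$ are root vectors and the roots vanishing on $S_J\in\ft$ form the subsystem $\Phi_J$ spanned by $J$. The variety $\Hess(X_J)$ is smooth and toric when $J=\emptyset$, and it is the Peterson variety when $J=\Delta$.

Let $C_w=B\dot wB/B$ and $\des(w)=\{\alpha\in\Delta\mid w(\alpha)<0\}$. By \cite[Theorem 1]{IPW}, the closure of a nonempty \emph{Hessenberg--Schubert cell} $C_w\cap\Hess(X_J)$ is a regular Hessenberg variety for a Levi subgroup. It is usually not a union of cells. To repair this, identify $x=gB$ with the Borel subalgebra $\fb_x=g\cdot\fb$, and let $\fp(x)$ be the smallest parabolic subalgebra containing both $\fb_x$ and $X$. The \emph{stratum} of a parabolic subalgebra $\fp$ is
\[
\co_\fp:=\{x\in \Hess(X)\mid \fp(x)=\fp\}.
\]
The first theorem needs no regularity assumption on $X$.

\begin{THM}\label{T1}
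Let $X\in\fg$.
\begin{enumerate}
\item The stratum $\co_\fp$ is nonempty if and only if $X\in\fp$ and the image $X_\fp$ of $X$ in the Levi quotient of $\fp$ is regular. Its closure is then isomorphic to the regular Hessenberg variety $\Hess(X_\fp)$ of the Levi quotient.
\item If $\co_\fp$ is nonempty, then $\overline{\co_\fp}=\bigsqcup_{\fq\subseteq\fp}\co_\fq$. For any two nonempty strata, $\overline{\co_\fp}\cap\overline{\co_\fq}$ equals $\overline{\co_{\fp\cap\fq}}$ if $\fp\cap \fq$ is parabolic, and is empty otherwise.
\item If $X\in\fb$, each $C_w\cap\Hess(X)$ is a union of strata. For $X=X_J$,
\[
C_w\cap \Hess(X_J)=\bigsqcup_{K_w\subseteq K\subseteq\des(w)}\co_{\dot w\cdot\fp_K}.
\]
Here $\fp_K$ is the standard parabolic subalgebra of $K$, and $K_w$ is the smallest $K\subseteq\Delta$ with $w^{-1}(J)\subseteq\Phi^+\cup\Phi_K$.
\end{enumerate}
\end{THM}

The singular locus of the Peterson variety was found by Insko and Yong~\cite{IY} in type A and in \cite[Theorem 9.2]{IPW} in general. For the other $X_J$, the singular points of the form $\dot wB$ are given by \cite[Theorems 2 and 7.1]{IPW}. The singular locus need not be a union of cells, and its description is posed as an open problem in \cite[\S7]{IPW}. Abe and Crooks had asked the same question in \cite[Remark 47]{AC}. Our main result answers it.

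Let $\fp$ be a parabolic subalgebra containing $X$, with nilradical $\fn$. The $\fp$-module $\fn/[\fn,\fn]$ is a direct sum of pairwise nonisomorphic irreducible modules. We call $\fp$ \emph{good for $X$} if
\begin{itemize}
\item[(G1)] $\ad X$ is invertible on $[\fn,\fn]$, and
\item[(G2)] the kernel of $\ad X$ on each irreducible summand of $\fn/[\fn,\fn]$ has dimension at most one.
\end{itemize}
Otherwise we call $\fp$ \emph{bad}. Proposition~\ref{prop.roots} restates these conditions in terms of roots.

\begin{THM}\label{T2}
Let $X\in\fg$ be regular. The singular locus of $\Hess(X)$ is the union of the strata $\co_\fp$ with $\fp$ bad for $X$. Each of its irreducible components is a regular Hessenberg variety for a Levi subgroup and has codimension one or two in $\Hess(X)$.
\end{THM}

By Theorem~\ref{T1}, this also gives the singular locus of every cell closure in $\Hess(X_J)$. In type A, where $\Hess(X)$ consists of the flags $F_\bullet$ with $XF_i\subseteq F_{i+1}$, the criterion reads as follows.

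\begin{THM}\label{T3}
Let $X\in\mathfrak{gl}_n(\C)$ be regular and $F_\bullet\in\Hess(X)$. Let $0=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=\C^n$ be the $X$-stable members of $F_\bullet$, and let $\chi_i$ be the characteristic polynomial of $X$ on $A_i/A_{i-1}$. Then $F_\bullet$ is a smooth point if and only if
\[
\deg\gcd(\chi_i,\chi_{i+1})\le 1\ \text{ for all $i<k$,}\qquad \gcd(\chi_i,\chi_j)=1\ \text{ whenever } |i-j|\geq 2.
\]
\end{THM}

Thus smoothness at $x$ depends only on the position of $x$ relative to the finitely many Borel subalgebras containing $X$. One would like this to hold for every indecomposable $H$, but Example~\ref{ex.counter} shows that it fails for $GL_6(\C)$. For general $H$ we do not describe the whole singular locus. We do show that good and bad parabolic subalgebras control its part of codimension one. Definition~\ref{def.arm} attaches to $H$ a subset $\Sigma(H)\subseteq\Delta$, which can be read off the Dynkin diagram and equals $\Delta$ for $H=H_\Delta$.

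\begin{THM}\label{T4}
Let $X\in\fg$ be regular and let $H$ be any indecomposable Hessenberg space. Then $\Hess(X,H)$ is normal if and only if, for every $\delta\in\Sigma(H)$, all conjugates of $\fp_{\Delta\setminus\{\delta\}}$ containing $X$ are good for $X$.
\end{THM}

The regular nilpotent case of Theorem~\ref{T4} in type A is due to Abe and Insko~\cite{AI}. Singular loci for certain other Hessenberg spaces in type A are computed in~\cite{EPS,HS}.

The strata have several precedents. For regular $X$ the open stratum is the dense centralizer orbit of \cite[Corollary 44]{AC}. The strata are the torus orbits when $J=\emptyset$ and the usual cells when $J=\Delta$. B\u{a}libanu~\cite{B1,B2} relates the boundary of the dense orbit to Levi subgroups by means of the wonderful compactification, and Abe and Zeng~\cite{AZ} study divisors on $\Hess(X)$ in type A. For nonregular $X$, see \cite{IP} on the semisimple case and \cite{GWZ} on the subregular case. The identification of closures in Theorem~\ref{T1} is an intrinsic form of the argument in \cite{IPW}. The chief new points are that smoothness is constant along strata, and the criterion that decides it.

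Section~\ref{sec.prelim} collects preliminaries. Theorem~\ref{T1} is proved in Section~\ref{sec.strata}, Theorem~\ref{T2} in Section~\ref{sec.sing}, and Theorem~\ref{T3} in Section~\ref{sec.A}. Section~\ref{sec.general} treats arbitrary indecomposable Hessenberg spaces.

\section{Preliminaries}\label{sec.prelim}

\subsection{Parabolic subalgebras and regular elements}
Let $\fu$ be the nilradical of $\fb$ and $\fz(X)$ the centralizer of $X$ in $\fg$. Fix a nondegenerate invariant symmetric form on $\fg$.

For $K\subseteq\Delta$ write $\fp_K=\fl_K\oplus\fn_K$ for the standard Levi decomposition, $L_K$ for the Levi subgroup, and $B_K=B\cap L_K$. Let $W_K$ be the Weyl group of $L_K$, with longest element $y_K$, and let $W^K=\{v\in W\mid v(K)\subseteq\Phi^+\}$. The \emph{$K$-level} of a root is the sum of its coefficients at the simple roots outside $K$. For $\alpha\in\Delta\setminus K$, let $V_\alpha$ be the sum of the root spaces of $K$-level one whose roots involve $\alpha$. It is standard~\cite{ABS} that $V_\alpha$ is an irreducible $L_K$-module of lowest weight $\alpha$, and that $[\fn_K,\fn_K]$ is the sum of the root spaces of $K$-level at least two. So
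\[
\fn_K=[\fn_K,\fn_K]\oplus\bigoplus_{\alpha\in\Delta\setminus K}V_\alpha .
\]

\begin{lemma}\label{lem.reg}
Let $X$ be regular. If $\fc$ is a Borel subalgebra containing $X$, then $\fz(X)\subseteq \fc$ and $[X,\fc]=[\fc,\fc]$. Only finitely many parabolic subalgebras $\fp$ contain $X$, and $X_\fp$ is regular for each of them.
\end{lemma}

\begin{proof}
The map $\ad X\colon\fc\to[\fc,\fc]$ has kernel of dimension at most $\dim\fz(X)=\dim\fc-\dim[\fc,\fc]$. This gives the first claim. For the second, recall that an element is regular exactly when it lies in finitely many Borel subalgebras. The Borel subalgebras of the Levi quotient containing $X_\fp$ correspond to those of $\fg$ that contain $X$ and lie in $\fp$. There is at least one, and each Borel subalgebra lies in finitely many parabolic subalgebras.
\end{proof}

Let $H^\circ_\Delta$ be the $B$-stable open set of elements of $H_\Delta$ with nonzero component in every $\fg_{-\alpha}$, $\alpha\in\Delta$. Define $H_K^\circ\subseteq \fl_K$ in the same way.

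\begin{fact}[Kostant {\cite{K63}, \cite[Theorem 1.2]{K78}}]\label{fact.K}
All elements of $H_\Delta^\circ$ are regular, and every regular adjoint orbit meets $H^\circ_\Delta$ in exactly one $B$-orbit.
\end{fact}

\subsection{Tangent spaces}
For a Hessenberg space $H$, the set $\Phi_H=\{\gamma\in\Phi^+\mid\fg_{-\gamma}\subseteq H\}$ is a lower order ideal of $\Phi^+$, and $H^\perp=\bigoplus_{\gamma\in\Phi^+\setminus\Phi_H}\fg_\gamma$. The variety $\Hess(X,H)$ is the zero set of the section $gB\mapsto(g,g^{-1}\cdot X)$ of $G\times_B(\fg/H)$.

\begin{fact}[{\cite[Corollary 14]{P}, \cite[\S3]{AFZ}}]\label{fact.H}
If $X$ is regular and $H$ is indecomposable, the zero scheme of this section is reduced and irreducible of dimension $|\Phi_H|$. In particular $\Hess(X,H)$ is a local complete intersection.
\end{fact}

We use the Jacobian criterion in the following standard coordinate-free form.

\begin{lemma}\label{lem.tangent}
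Let $X$ be regular and $H$ indecomposable. Let $gB\in\Hess(X,H)$ and $Y=g^{-1}\cdot X$. Then $gB$ is a smooth point if and only if $\fz(Y)\cap H^\perp=0$.
\end{lemma}

\begin{proof}
The tangent space of the zero scheme is the kernel of $\ad Y\colon\fg/\fb\to\fg/H$. The cokernel is dual to $([Y,\fg]+H)^\perp=\fz(Y)\cap H^\perp$. So the tangent space has dimension $|\Phi_H|+\dim(\fz(Y)\cap H^\perp)$. Now apply Fact~\ref{fact.H}.
\end{proof}

\subsection{Transverse elements}
Call $Y\in\fg$ \emph{transverse} if every Borel subalgebra containing $Y$ is opposite to $\fb$. This property is invariant under $B$. In a Levi subalgebra $\fm\supseteq\ft$, the term always refers to the Borel subalgebra $\fb\cap\fm$. A nonzero vector in an irreducible $G$-module is \emph{extremal} if some Borel subgroup stabilizes its span.

\begin{lemma}\label{lem.transverse}
\begin{enumerate}
\item Every element of $H^\circ_\Delta$ is transverse.
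\item If $Y$ is transverse, then $\fz(Y)\cap\fu=0$.
\item If $Y$ is transverse, then every extremal eigenvector of $Y$ in an irreducible $G$-module has a nonzero component in the lowest weight space.
\end{enumerate}
\end{lemma}

\begin{proof}
Every Borel subalgebra has the form $b\dot w\cdot\fb$ with $b\in B$, and it is opposite to $\fb$ when $w$ is the longest element $w_0$. If it contains $Y\in H^\circ_\Delta$, then $b^{-1}\cdot Y\in H_\Delta^\circ\cap\dot w\cdot\fb$. Hence $-\Delta\subseteq w(\Phi^+)$ and $w=w_0$. This proves (1).

If $Z$ commutes with $Y$, the two lie in a common Borel subalgebra. That subalgebra is opposite to $\fb$, so it meets $\fu$ in $0$. This proves (2).

In (3), the stabilizer of the eigenline is a parabolic subalgebra containing $Y$. It contains a Borel subalgebra containing $Y$, necessarily of the form $b\dot w_0\cdot \fb$. So the eigenvector is the image under $b$ of a lowest weight vector.
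\end{proof}

\section{Strata and Hessenberg--Schubert varieties in $\Hess(X)$}\label{sec.strata}

Let $gB\in\Hess(X)$, and let $K$ be the set of $\alpha\in\Delta$ such that $Y=g^{-1}\cdot X$ has nonzero component in $\fg_{-\alpha}$. Then $\fp(gB)=g\cdot\fp_K$, and the component of $Y$ in $\fl_K$ lies in $H_K^\circ$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly $\co_\fp$ is empty unless $X\in\fp$. Suppose $X\in\fp=g\cdot\fp_K$, and let $X'$ be the component of $g^{-1}\cdot X$ in $\fl_K$. The points $x$ with $\fb_x\subseteq\fp$ are the $glB$ with $l\in L_K$, and they form a closed copy of $L_K/B_K$. Since $\fn_K$ is $L_K$-stable and lies in $H_\Delta$,
\begin{equation}\label{eq.strata}
\begin{aligned}
glB\in\Hess(X)&\iff l^{-1}\cdot X'\in H_\Delta\cap\fl_K,\\
glB\in\co_\fp&\iff l^{-1}\cdot X'\in H_K^\circ.
\end{aligned}
\end{equation}
By Fact~\ref{fact.K}, $\co_\fp$ is nonempty exactly when $X'$ is regular. It is then open in the Hessenberg variety of $X'$ in $L_K/B_K$, which is irreducible of dimension $|K|$ by Fact~\ref{fact.H}. This proves (1), and shows that
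\[
\overline{\co_\fp}=\{x\in\Hess(X)\mid\fb_x\subseteq\fp\}=\{x\in\Hess(X)\mid\fp(x)\subseteq\fp\}.
\]
If $\fp'\subseteq\fp$ is parabolic and contains $X$, then $X_{\fp'}$ is regular by Lemma~\ref{lem.reg} applied to $X'$. So the same formula holds for $\fp'$, and (2) follows.

Now let $X\in\fb$. We can take $g=b\dot v$ with $b\in B$ and $v\in W^K$. Since $v^{-1}(\Phi^+)\cap\Phi_K=\Phi_K^+$, we have $X'\in\fb\cap\fl_K$. If $glB\in\co_\fp$, then $l^{-1}\cdot X'$ is transverse by \eqref{eq.strata} and Lemma~\ref{lem.transverse}(1). Hence $l\in B_K\dot y_KB_K$. As $\dot vB_K\dot v^{-1}\subseteq B$, we get $\co_\fp\subseteq C_{vy_K}$. Thus each $C_w\cap\Hess(X)$ is a union of strata.

Finally let $X=X_J$. A Borel subalgebra containing $X_J$ contains $S_J$. It therefore meets $\fl_J=\fz(S_J)$ in a Borel subalgebra of $\fl_J$ containing $\sum_{\alpha\in J}E_\alpha$, which must be $\fb\cap\fl_J$. So every parabolic subalgebra containing $X_J$ contains $\ft$, and we can take $b=1$ above. It follows that the strata in $C_w$ are the $\co_{\dot w\cdot\fp_K}$ with $K\subseteq\des(w)$ and $X_J\in\dot w\cdot\fp_K$. The last condition says that $K_w\subseteq K$.
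\end{proof}

In particular, a nonempty cell $C_w\cap\Hess(X_J)$ has the same closure as the stratum of $\dot w\cdot\fp_{\des(w)}$. This closure meets a nonempty cell $C_v\cap\Hess(X_J)$ exactly when $v\in wW_{\des(w)}$. The intersection is then the union of the $\co_{\dot v\cdot\fp_K}$ with $K_v\subseteq K\subseteq\des(v)\cap\des(w)$. This recovers \cite[Theorem 1]{IPW}.

\section{The singular locus of $\Hess(X)$ in all Lie types}\label{sec.sing}

The next lemma is the reason that smoothness does not vary along a stratum.

\begin{lemma}\label{lem.key}
Let $K\subseteq\Delta$, $\alpha\in\Delta\setminus K$, and $Y\in H_K^\circ$. If the kernel of $\ad Y$ on $V_\alpha$ is a line, then its nonzero vectors have nonzero component in $\fg_\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\fg$ is simple. Write $Y=l\cdot(S+N)$ with $l\in L_K$, $S\in\ft$, $N\in\fu\cap\fl_K$, and $[S,N]=0$. Some root of $V_\alpha$ vanishes on $S$. Let $\gamma$ be such a root of maximal height. Since $N$ is a sum of root vectors for roots in $\Phi_K^+$ that vanish on $S$, we have $[S+N,E_\gamma]=0$. So the kernel is spanned by $l\cdot E_\gamma$. If $\gamma\in W_K\alpha$, this vector is extremal, and Lemma~\ref{lem.transverse} applied to $L_K$ finishes the proof.

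Suppose that $\gamma\notin W_K\alpha$. Choose $\gamma'\in W_K\gamma$ with $(\gamma',\beta)\le0$ for all $\beta\in K$. Then $\kappa=\gamma'-\alpha$ is a nonzero sum of elements of $K$, and
\begin{equation}\label{eq.length}
|\alpha|^2=|\gamma'|^2-2(\gamma',\kappa)+|\kappa|^2>|\gamma|^2 .
\end{equation}
So there are two root lengths, $\alpha$ is long, and $\gamma$ is short.

We now unfold the Dynkin diagram, as in \cite[\S7.9]{Kac}. There is a simply laced Lie algebra $\hat\fg$ with a diagram automorphism $\sigma$ of order $r\in\{2,3\}$ such that $\fg=\hat\fg^\sigma$. Restriction to $\ft$ maps the roots of $\hat\fg$ onto $\Phi$ and the simple roots onto $\Delta$. The fibers are the $\sigma$-orbits, of size $1$ over long roots and size $r$ over short roots. Each root space of $\fg$ is spanned by the sum of a $\sigma$-orbit of root vectors of $\hat\fg$.

Let $\hat K$ be the preimage of $K$, let $\hat\alpha$ be the root over $\alpha$, and let $\hat\gamma$ be a root over $\gamma$. Then $Y\in H^\circ_{\hat K}$. The action of $l$ on $\fg$ extends to the action on $\hat\fg$ of an element of $L_{\hat K}$ commuting with $\sigma$, which we also call $l$. The vector $E_{\hat\gamma}$ lies in $V_{\hat\alpha}$. It is extremal, because \eqref{eq.length} is impossible in $\hat\fg$. It commutes with $S$. It also commutes with $N$, since a root occurring in $[N,E_{\hat\gamma}]$ would restrict to a root contradicting the maximality of $\gamma$.

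Let $\varphi$ denote the coordinate along $\hat\fg_{\hat\alpha}=\fg_\alpha$. Lemma~\ref{lem.transverse} applied to $L_{\hat K}$ gives $\varphi(l\cdot E_{\hat\gamma})\ne0$. Now $\varphi$ is $\sigma$-invariant, and we may take $E_\gamma=\sum_{i=0}^{r-1}\sigma^iE_{\hat\gamma}$. Therefore $\varphi(l\cdot E_\gamma)=r\,\varphi(l\cdot E_{\hat\gamma})\neq0$.
\end{proof}

\begin{prop}\label{prop.point}
Let $X\in\fg$, $x=gB\in\Hess(X)$, and $Y=g^{-1}\cdot X$. Then $\fz(Y)\cap H_\Delta^\perp=0$ if and only if $\fp(x)$ is good for $X$.
\end{prop}

\begin{proof}
Write $\fp(x)=g\cdot\fp_K$ and $\fn=\fn_K$. Let $Y_0\in H_K^\circ$ be the component of $Y$ in $\fl_K$. If $Z\in \fz(Y)\cap H_\Delta^\perp$, then the component of $Z$ in $\fl_K$ lies in $\fu$ and commutes with $Y_0$. It vanishes by Lemma~\ref{lem.transverse}. Hence
\[
\fz(Y)\cap H_\Delta^\perp=\fz(Y)\cap\Big([\fn,\fn]\oplus\bigoplus_{\alpha\notin K}V'_\alpha\Big),
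\]
where $V_\alpha'$ is the hyperplane of $V_\alpha$ spanned by the root spaces other than $\fg_\alpha$. If (G1) fails, this space is nonzero.

If (G1) holds, projection to $\fn/[\fn,\fn]$ identifies $\fz(Y)\cap\fn$ with the kernel of $\ad Y_0$ on $\bigoplus V_\alpha$. Thus
\[
\fz(Y)\cap H_\Delta^\perp\cong\bigoplus_{\alpha\notin K}\big(V_\alpha'\cap\ker\ad Y_0\big).
\]
The summand for $\alpha$ is nonzero if the kernel on $V_\alpha$ has dimension at least two. Otherwise it is zero by Lemma~\ref{lem.key}.
\end{proof}

Regularity of $X$ played no role here. By the proof of Lemma~\ref{lem.tangent}, for arbitrary $X$ the zero scheme defining $\Hess(X)$ is smooth of dimension $|\Delta|$ at $x$ exactly when $\fp(x)$ is good.

We next make the criterion combinatorial. We saw in Section~\ref{sec.strata} that a parabolic subalgebra containing $X_J$ equals $\dot v\cdot\fp_K$ for some $K$ and some $v\in W^K$. Then $v^{-1}(J)\subseteq\Phi^+\cup\Phi_K$, which forces $v^{-1}(J)\subseteq\Phi^+$. Conversely, if $v^{-1}(J)\subseteq\Phi^+$, then $X_J\in\dot v\cdot\fp_K$ for every $K$.

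\begin{prop}\label{prop.roots}
Let $v\in W$ satisfy $v^{-1}(J)\subseteq\Phi^+$, and let $K\subseteq\Delta$. Then $\dot v\cdot\fp_K$ is good for $X_J$ if and only if the following two conditions hold.
\begin{itemize}
\item[(R1)] Every root in $v^{-1}(\Phi_J^+)$ has $K$-level at most one.
\item[(R2)] If $\gamma,\gamma'\in\Phi_J^+$ are distinct roots of the same height, then no simple root outside $K$ occurs in both $v^{-1}(\gamma)$ and $v^{-1}(\gamma')$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\Pi=v^{-1}(J)$, $\Psi=v^{-1}(\Phi_J)$, and $S=\dot v^{-1}\cdot S_J$. After rescaling root vectors, $\dot v^{-1}\cdot X_J=S+\sum_{\pi\in\Pi}E_\pi$. An operator is invertible if and only if its semisimple part is. So (G1) is equivalent to (R1).

Let $\fm=\fz(S)\cap\fl_K$. Its root system has base $\Pi_0=\Pi\cap\Phi_K$. Complete $N_0=\sum_{\pi\in\Pi_0}E_\pi$ to a principal $\mathfrak{sl}_2$-triple in $\fm$ with semisimple element $h\in\ft$, so that $\pi(h)=2$ for $\pi\in\Pi_0$. (The triple is zero if $\Pi_0=\emptyset$.) The kernel in (G2) for $V_\alpha$ is the kernel of $\ad N_0$ on the $\fm$-module $V_\alpha^S=V_\alpha\cap\fz(S)$. Its dimension is the number of irreducible $\mathfrak{sl}_2$-summands of $V_\alpha^S$.

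Given (R1), condition (R2) says that the roots of each $V_\alpha^S$ have distinct heights with respect to the base $\Pi$ of $\Psi$. If $V_\alpha^S$ is irreducible under $\mathfrak{sl}_2$, then its roots take distinct values on $h$ and are congruent modulo $\mathbb Z\Pi_0$. Hence their heights are distinct.

Conversely, suppose that $V_\alpha^S\ne0$ and the heights are distinct. Each root of $V_\alpha^S$ is the sum of one element $\pi\in\Pi$ occurring in $V_\alpha^S$ and some elements of $\Pi_0$. There is only one such $\pi$, as it has height one. So the eigenvalues of $h$ on $V_\alpha^S$ are distinct and of one parity, and $V_\alpha^S$ is irreducible under $\mathfrak{sl}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion follows from Lemma~\ref{lem.tangent} and Proposition~\ref{prop.point}. There are finitely many nonempty strata, so by Theorem~\ref{T1} the components of the singular locus are the $\overline{\co_\fp}$ with $\fp$ maximal among the bad parabolic subalgebras.

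Take $X=X_J$ and write such a $\fp$ as $\dot v\cdot\fp_K$, as in Proposition~\ref{prop.roots}. The codimension of $\co_\fp$ is $|\Delta\setminus K|$, which is positive because $\fg$ is good. A failure of (R1) is witnessed by at most two simple roots outside $K$, and a failure of (R2) by one. The failure persists if we add all other simple roots to $K$. By maximality, $|\Delta\setminus K|\le2$.
\end{proof}

\begin{example}\label{ex.Pet}
Let $\Phi$ be irreducible and $J=\Delta$, so that $v=e$. A proper $\fp_K$ is good exactly when $K=\Delta\setminus\{\alpha\}$, the root $\alpha$ has coefficient one in the highest root, and the positive roots involving $\alpha$ have distinct heights. In the Bourbaki numbering this leaves $\alpha_1,\alpha_n$ in type $\mathrm A_n$ and $\alpha_1$ in type $\mathrm B_n$ (including $\mathrm B_2=\mathrm C_2$). We recover \cite[Theorem 9.2]{IPW}.
\end{example}

\section{Type A applications}\label{sec.A}

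Let $X\in\mathfrak{gl}_n(\C)$ be regular with characteristic polynomial $\chi$. Then $\C^n\cong\C[t]/(\chi)$ as a $\C[t]$-module, so the $X$-stable subspaces correspond to the monic divisors of $\chi$. The strata of $\Hess(X)$ are therefore indexed by the ordered factorizations $\chi=\chi_1\cdots\chi_k$ into monic nonconstant polynomials. Such a stratum has dimension $n-k$, and its closure is the union of the strata of all finer factorizations.

\begin{proof}[Proof of Theorem~\ref{T3}]
The subalgebra $\fp(F_\bullet)$ is the stabilizer of $A_\bullet$. Its nilradical $\fn$ has an $\ad X$-stable filtration with quotients $\operatorname{Hom}(A_j/A_{j-1},A_i/A_{i-1})$ for $i<j$. Those with $j=i+1$ are the irreducible summands of $\fn/[\fn,\fn]$, and the others make up $[\fn,\fn]$. The kernel of $\ad X$ on the quotient indexed by $(i,j)$ is
\[
\operatorname{Hom}_{\C[t]}\big(\C[t]/(\chi_j),\C[t]/(\chi_i)\big),
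\]
which has dimension $\deg\gcd(\chi_i,\chi_j)$. Now apply Theorem~\ref{T2}.
\end{proof}

By Theorem~\ref{T2} the coarsest bad factorizations have two or three factors. This gives the following list.

\begin{corollary}
The irreducible components of the singular locus of $\Hess(X)$ correspond to
\begin{enumerate}
\item the factorizations $\chi=\chi_1\chi_2$ with $\deg\gcd(\chi_1,\chi_2)\ge2$, and
\item the factorizations $\chi=\chi_1\chi_2\chi_3$ such that $\gcd(\chi_1,\chi_3)$, $\gcd(\chi_1\chi_2,\chi_3)$, and $\gcd(\chi_1,\chi_2\chi_3)$ all have degree one.
\end{enumerate}
\end{corollary}

\begin{example}
Let $a,b$ be distinct monic linear polynomials. For $\chi=a^2b^2$ the singular locus consists of the surface $(ab,ab)$ and the curves $(a,b^2,a)$ and $(b,a^2,b)$. This agrees with the computation in \cite[Example 7.4]{IPW}. For $\chi=a^3b$ it consists of the five curves $(ab,a,a)$, $(a,ab,a)$, $(a,a,ab)$, $(a^2,b,a)$, and $(a,b,a^2)$.
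\end{example}

For larger Hessenberg spaces, relative positions do not determine smoothness.

\begin{example}\label{ex.counter}
Let $n=6$ and $\chi=f^2$, where $f$ is any monic cubic. Let $\Phi_H$ be the set of positive roots of height at most two. Then $\Hess(X,H)$ is defined by $XF_i\subseteq F_{i+2}$. By Lemma~\ref{lem.tangent}, $F_\bullet$ is singular exactly when some nonzero $Z\in\C[X]$ satisfies $ZF_3=0$ and $ZF_{3+i}\subseteq F_i$ for $i=1,2,3$.

Put $A=\ker f(X)=\operatorname{im}f(X)$. Every flag with $F_3=A$ lies in $\Hess(X,H)$. Such a flag amounts to a pair of flags in $A$, namely $F'_i=F_i$ and $F''_i=f(X)F_{3+i}$. Assume that both are opposite to all $X$-stable flags in $A$, which is a dense open condition. For an $X$-stable subspace $U\subseteq\C^6$ and $i\le3$,
\begin{align*}
\dim(F_i\cap U)&=\dim(F'_i\cap (U\cap A)),\\
\dim(F_{3+i}\cap U)&=\dim(U\cap A)+\dim(F''_i\cap f(X)U).
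\end{align*}
Hence all these flags $F_\bullet$ have the same position relative to each $X$-stable flag.

An element of $\C[X]$ killing $A$ has the form $p(X)f(X)$. So $F_\bullet$ is singular exactly when $p(X)F''_i\subseteq F'_i$ for all $i$ and some $p\not\equiv 0\pmod f$. The lines $F_1'$ and $F_1''$ are spanned by cyclic vectors of $A$, so such a $p(X)$ is invertible on $A$. Thus $F_\bullet$ is singular if and only if $F'_\bullet$ and $F''_\bullet$ lie in the same orbit of the two-dimensional group $(\C[t]/(f))^\times/\C^\times$. The flag variety of $A$ has dimension three, so both smooth and singular points occur.
\end{example}

\section{Normality for arbitrary indecomposable Hessenberg spaces}\label{sec.general}

In this section $X$ is regular and $H$ is indecomposable. We may assume that $G$ is semisimple. Let $\omega_\beta\in\ft$, for $\beta\in\Delta$, be the fundamental coweights.

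\begin{definition}\label{def.arm}
An \emph{arm} is a sequence $(\beta_1,\dots,\beta_m)$ of $m\ge1$ distinct simple roots such that, for all $i<m$ and $\beta\in\Delta\setminus\{\beta_i\}$,
\[
\langle\beta,\beta_i^\vee\rangle=\begin{cases}-1&\text{if $\beta=\beta_{i+1}$, or if $i>1$ and $\beta=\beta_{i-1}$,}\\ 0&\text{otherwise.}\end{cases}
\]
The arm is \emph{adapted to $H$} if the set $\Phi_H\cap\{\beta+k\beta_m\mid\beta\in\Delta,\ k\ge1\}$ is empty when $m=1$ and equals $\{\beta_{m-1}+\beta_m\}$ when $m>1$. Let $\Sigma(H)$ be the set of first terms of arms adapted to $H$.
\end{definition}

An arm with $m>1$ is a path running inward from a leaf of the Dynkin diagram. Thus $\Sigma(H)$ consists of the simple roots that are maximal in $\Phi_H$, together with certain leaves.

\subsection{Points in codimension one}
Fix $\alpha\in\Delta$. For $\beta\in\Delta\setminus\{\alpha\}$ let $k_\beta$ be the largest $k\ge0$ with $\beta+k\alpha\in\Phi_H$. Set
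\[
\lambda=\lambda_\alpha:=\omega_\alpha-\sum_{\beta\ne\alpha}k_\beta\,\omega_\beta,\qquad \Delta_0:=\{\beta+k_\beta\alpha\mid\beta\ne\alpha\}\subseteq\Phi_H .
\]
Let $\fg(i)$ be the $i$-eigenspace of $\ad\lambda$, and write $Y_i$ for the component of $Y$ in $\fg(i)$. Put $\fm=\fg(0)$, $\fn=\bigoplus_{i>0}\fg(i)$, and $\fq=\fm\oplus\fn$. Let $M\subseteq Q$ be the connected subgroups with Lie algebras $\fm\subseteq\fq$. A root $\gamma=\sum_{\beta\in\Delta} c_\beta\beta$ can be rewritten as
\begin{equation}\label{eq.expand}
\gamma=\gamma(\lambda)\,\alpha+\sum_{\beta\ne\alpha}c_\beta(\beta+k_\beta\alpha).
\end{equation}
Hence $\Delta_0$ is the set of simple roots of $\fb\cap\fm$, and $H\cap\fm$ is an indecomposable Hessenberg space in $\fm$.

\begin{lemma}\label{lem.only}
The only root $\gamma\in\Phi_H$ with $\gamma(\lambda)>0$ is $\alpha$.
\end{lemma}

\begin{proof}
Let $\gamma\ne\alpha$ be a counterexample of least height. Whenever $\gamma$ is a sum of two positive roots, one of them is positive on $\lambda$ and so equals $\alpha$. Let $\gamma'=\gamma-k\alpha$ be the bottom of the $\alpha$-string through $\gamma$. If $\gamma'$ is a simple root $\beta$, then $\gamma(\lambda)=k-k_\beta\le0$, a contradiction. Otherwise $\gamma'=\gamma_1+\gamma_2$ for positive roots $\gamma_1,\gamma_2$, and neither is $\alpha$. The Leibniz rule applied to $(\ad E_\alpha)^k[E_{\gamma_1},E_{\gamma_2}]\neq0$ expresses $\gamma$ as a sum of roots $\gamma_1+i\alpha$ and $\gamma_2+j\alpha$ with $i,j\geq0$. Neither is $\alpha$, again a contradiction.
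\end{proof}

For a conjugate $\fp$ of $\fq$ containing $X$, let $\cd(\alpha,\fp)$ be the set of points of $\Hess(X,H)$ that can be written as $gB$ with $g\cdot\fq=\fp$ and $(g^{-1}\cdot X)_0$ transverse in $\fm$. There are finitely many pairs $(\alpha,\fp)$.

\begin{lemma}\label{lem.cover}
Outside a closed subset of codimension at least two in $\Hess(X,H)$, every singular point lies in some $\cd(\alpha,\fp)$.
\end{lemma}

\begin{proof}
Let $B'$ be a Borel subgroup whose Lie algebra $\fb'$ contains $X$, and let $x\in\Hess(X,H)$. Write $x=gB$ with $\fc=g^{-1}\cdot\fb'$ containing $\ft$, and put $Y=g^{-1}\cdot X$. The set $R$ of roots of $\fc$ lying in $\Phi^+$ depends only on the orbit $B'x$. The tangent space of $B'x\cap\Hess(X,H)$ at $x$ lies in the kernel of
\[
\ad Y\colon\ \fc/(\fc\cap\fb)\longrightarrow[\fc,\fc]/([\fc,\fc]\cap H).
\]
This map is onto by Lemma~\ref{lem.reg}. Its source has dimension $|\Phi^+\setminus R|$ and its target has dimension $|\Phi^+\setminus(R\cup\Phi_H)|$. So $B'x\cap\Hess(X,H)$ has codimension at least $|R\cap\Phi_H|$. There are finitely many $B'$ and finitely many orbits. Hence, outside a closed set of codimension at least two, $x$ has the following property.
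\begin{itemize}
\item[$(*)$] If $x=gB$, then a Borel subalgebra containing $\ft$ and $g^{-1}\cdot X$ has at most one root in $\Phi_H$.
\end{itemize}

Let $x$ be a singular point satisfying $(*)$. By Lemmas~\ref{lem.tangent} and~\ref{lem.transverse}(2), $Y$ is not transverse. So we can choose $B'$ and $g$ such that some $\alpha\in\Delta$ is a root of $\fc$. Take $\lambda=\lambda_\alpha$. By $(*)$ the negatives of the elements of $\Delta_0$ are roots of $\fc$. Then \eqref{eq.expand} shows that $\gamma(\lambda)>0$ for all $\gamma\in R$. The other roots of $\fc\cap H$ are the $-\gamma$ with $\gamma\in\Phi_H\setminus\{\alpha\}$, and these are nonnegative on $\lambda$ by Lemma~\ref{lem.only}. Thus $Y\in\fc\cap H\subseteq\fq$.

Suppose $Y_0$ lies in a Borel subalgebra $\fc_0$ of $\fm$ that is not opposite to $\fb\cap\fm$. After multiplying $g$ on the right by an element of $B\cap M$, we may assume $\ft\subseteq\fc_0$. Then $\fc_0\oplus\fn$ contains $Y$, and its roots include $\alpha$ and an element of $\Delta_0$. This contradicts $(*)$. So $Y_0$ is transverse and $x\in\cd(\alpha,g\cdot\fq)$.
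\end{proof}

\subsection{Arms}
The \emph{coweight} of an arm $(\beta_1,\dots,\beta_m)$ is $\nu=\omega_{\beta_m}-\omega_{\beta_{m-1}}$, with the convention $\omega_{\beta_0}=0$. The arm is adapted to $H$ if and only if $\nu=\lambda_{\beta_m}$.

\begin{lemma}\label{lem.dichotomy}
For each $\alpha\in\Delta$, either $\lambda_\alpha$ or $-s_\alpha(\lambda_\alpha)$ is the coweight of an arm ending at $\alpha$.
\end{lemma}

\begin{proof}
Put $a_\beta=-\langle\beta,\alpha^\vee\rangle$ for $\beta\neq\alpha$. Then $0\le k_\beta\le a_\beta$ and
\[
-s_\alpha(\lambda_\alpha)=\omega_\alpha-\sum_{\beta\neq\alpha}(a_\beta-k_\beta)\,\omega_\beta .
\]
Let $a=\sum a_\beta$ and $k=\sum k_\beta$. If $k=0$ or $k=a$, use the arm $(\alpha)$. Otherwise we use the classification of Dynkin diagrams, which gives $a\le3$.

If $a=3$, then $\alpha$ is a branch node or the short end of a multiple bond, and every neighbor $\beta$ of $\alpha$ belongs to an arm $(\dots,\beta,\alpha)$. Since $k=1$ or $a-k=1$, we are done.

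If $a=2$, at least one neighbor $\beta$ belongs to such an arm, because a connected diagram has at most one branch node or multiple bond. Here $k=a-k=1$, and one of $k_\beta$ and $a_\beta-k_\beta$ equals $1$. So this arm works.
\end{proof}

\begin{lemma}\label{lem.arm}
Let $(\beta_1,\dots,\beta_m)$ be an arm with coweight $\nu$. Put $v=s_{\beta_{m-1}}\cdots s_{\beta_1}$, and $\rho_i=\beta_i+\dots+\beta_{m-1}$ for $1\le i<m$. Let $\fa=\bigoplus_i\fg_{\rho_i}$.
\begin{enumerate}
\item We have $\nu=v(\omega_{\beta_1})$ and $v(\Delta\setminus\{\beta_1\})\subseteq\Phi^+$. If $m>1$, then $v(\beta_1)=-\rho_1$.
\item The positive roots that are negative on $\nu$ are the $\rho_i$, and $\rho_i(\nu)=-1$.
\item If $Y_0$ is transverse in $\fz(\nu)$, then $\ad Y_0$ is injective on $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<m$ we have $\beta_i^\vee=2\omega_{\beta_i}-\omega_{\beta_{i-1}}-\omega_{\beta_{i+1}}$. So $s_{\beta_i}$ sends $\omega_{\beta_i}-\omega_{\beta_{i-1}}$ to $\omega_{\beta_{i+1}}-\omega_{\beta_i}$, and $\nu=v(\omega_{\beta_1})$. The roots $\beta_1,\dots,\beta_{m-1}$ span a subsystem of type A. Computing there, the inversions of $v$ are the $\beta_1+\dots+\beta_i$ with $i<m$, the inversions of $v^{-1}$ are the $\rho_i$, and $v(\beta_1)=-\rho_1$. This gives (1). It also gives (2), since a positive root that is negative on $\nu$ is an inversion of $v^{-1}$.

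For (3), suppose that $0\ne Z\in\fa$ commutes with $Y_0$. Let $i$ be the largest index such that $Z$ has a nonzero component in $\fg_{\rho_i}$. For $j<i$, the difference $\rho_j-\rho_i$ is a positive root of $\fz(\nu)$. Conjugation by the corresponding root subgroups preserves transversality and clears the other components of $Z$. So we may assume $Z=E_{\rho_i}$.

By (1), the $(-1)$-eigenspace of $\ad\nu$ is an irreducible $\fz(\nu)$-module of highest weight $\rho_1$. The reflections $s_{\beta_1},\dots,s_{\beta_{m-2}}$ fix $\nu$ and generate a group permuting the $\rho_j$ transitively, so $Z$ is extremal. But $\rho_i$ is not the lowest weight, since the weight $-\beta_m$ has smaller height. This contradicts Lemma~\ref{lem.transverse}(3).
\end{proof}

\subsection{The normality criterion}

\begin{prop}\label{prop.div}
Let $\nu$ be the coweight of an arm ending at $\alpha$.
\begin{enumerate}
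\item If $\lambda_\alpha=-s_\alpha(\nu)$, then $\Hess(X,H)$ is smooth at all points of $\cd(\alpha,\fp)$.
\item If $\lambda_\alpha=\nu$, then $\cd(\alpha,\fp)$ is irreducible of codimension one. It lies in the singular locus if and only if $\fp$ is bad for $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We keep the notation attached to $\lambda=\lambda_\alpha$ and that of Lemma~\ref{lem.arm}. After conjugating $X$ we may assume $\fp=\fq$. Let $gB\in\cd(\alpha,\fq)$ with $g\in Q$, and put $Y=g^{-1}\cdot X$. Any $Z\in\fz(Y)\cap H^\perp$ lies in $\fq$ by Lemma~\ref{lem.reg}, and then $Z_0=0$ by Lemma~\ref{lem.transverse}(2). Thus
\begin{equation}\label{eq.inn}
\fz(Y)\cap H^\perp=\fz(Y)\cap H^\perp\cap\fn .
\end{equation}

(1) If $\gamma\ne\alpha$ is a positive root with $\gamma(\lambda)>0$, then $s_\alpha(\gamma)$ is a positive root that is negative on $\nu$. Hence $H^\perp\cap\fn\subseteq\dot s_\alpha\cdot\fa\subseteq\fg(1)$. Since $\alpha(\nu)\neq0$, the element $\dot s_\alpha$ carries $\fz(\nu)$ to $\fm$ and $\fb\cap\fz(\nu)$ to $\fb\cap\fm$. By Lemma~\ref{lem.arm}(3), $\ad Y_0$ is injective on $\dot s_\alpha\cdot\fa$. For $Z\in\fg(1)$ we have $[Y,Z]_1=[Y_0,Z]$, so the space \eqref{eq.inn} is zero.

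(2) Put $V=\fg(1)$, $V'=V\cap\fu$, $V''=V\cap H^\perp$, and $\fa^-=\bigoplus_i\fg_{-\rho_i}$. By Lemma~\ref{lem.arm}(1), $V$ is an irreducible $M$-module and $[\fn,\fn]=\bigoplus_{i\ge2}\fg(i)$. Lemmas~\ref{lem.only} and~\ref{lem.arm}(2) give
\[
V=\fa^-\oplus V',\qquad V'=\fg_\alpha\oplus V'',\qquad H^\perp\cap\fn=V''\oplus[\fn,\fn].
\]
The dual of $V/V'$ is $\fa$. Transposing Lemma~\ref{lem.arm}(3), we find that
\begin{equation}\label{eq.onto}
\ad Y_0\colon V\to V/V'\ \text{ is onto for every transverse }Y_0\in\fm.
\end{equation}

We first determine the shape of $\cd(\alpha,\fq)$. The fiber of $QB/B\to M/(B\cap M)$ over the class of $l\in M$ is the affine space $\{l\exp(\xi)B\mid\xi\in\fa^-\}$. Put $Y'=l^{-1}\cdot X$. Since $[\fn,\fn]\subseteq\fu$, the point $l\exp(\xi)B$ lies in $\Hess(X,H)$ if and only if
\[
Y_0'\in H\cap\fm\qquad\text{and}\qquad Y_1'+[Y_0',\xi]\in H .
\]
The first condition defines $\Hess(X_0,H\cap\fm)$ in the flag variety of $M$. By Lemma~\ref{lem.reg} and Fact~\ref{fact.H}, this variety is irreducible, and its dimension is the number of $\gamma\in\Phi_H$ with $\gamma(\lambda)=0$. The subset $\mathcal U$ on which $Y_0'$ is transverse is open, since $X_0$ lies in finitely many Borel subalgebras of $\fm$. By Fact~\ref{fact.K} and Lemma~\ref{lem.transverse}(1), it contains points with $Y_0'\in H^\circ_{\Delta_0}$, the analogue of $H_\Delta^\circ$ in $\fm$.

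The second condition is an affine linear equation in $\xi$ with values in $V/(V\cap H)$. Over $\mathcal U$ its linear part is onto, by \eqref{eq.onto} and the inclusion $[Y_0',V']\subseteq H$. So $\cd(\alpha,\fq)$ is a bundle of affine spaces over $\mathcal U$. The fibers have dimension $\dim(\fa^-\cap H)$, which is the number of $\gamma\in\Phi_H$ with $\gamma(\lambda)<0$. By Lemma~\ref{lem.only}, $\cd(\alpha,\fq)$ is irreducible of dimension $|\Phi_H|-1$.

We now decide smoothness. If (G1) fails, then \eqref{eq.inn} is nonzero at every point of $\cd(\alpha,\fq)$. Assume that (G1) holds. As in Proposition~\ref{prop.point}, the space \eqref{eq.inn} is isomorphic to $V''\cap\ker\ad Y_0$.

The inclusion $[\fb,H]\subseteq H$ implies $[H,H^\perp]\subseteq\fb^\perp=\fu$. So $\ad Y_0$ induces a map $V/V''\to V/V'$. It is onto by \eqref{eq.onto}, so its kernel is a line. The kernel of $\ad Y_0$ on $V$ projects into this line. If (G2) fails, it follows that $V''\cap\ker\ad Y_0\ne0$, and again every point is singular.

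Finally, suppose that $\fq$ is good. Choose a point of $\cd(\alpha,\fq)$ with $Y_0\in H^\circ_{\Delta_0}$. Apply Lemma~\ref{lem.key} with $K=\Delta\setminus\{\beta_1\}$ and conjugate by $\dot v$. Any nonzero vector of $V$ commuting with $Y_0$ then has a nonzero component of weight $v(\beta_1)$. This weight is $\alpha$ if $m=1$ and $-\rho_1$ otherwise, so the vector is not in $V''$. The chosen point is therefore smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Fact~\ref{fact.H} and Serre's criterion, $\Hess(X,H)$ is normal if and only if its singular locus has codimension at least two. By Lemmas~\ref{lem.cover} and~\ref{lem.dichotomy} and Proposition~\ref{prop.div}, this fails exactly when there is a pair $(\alpha,\fp)$ such that $\fp$ is bad and $\lambda_\alpha$ is the coweight of an arm $(\beta_1,\dots,\beta_m)$ ending at $\alpha$. These are the arms adapted to $H$. For such an arm, $\fq$ is conjugate to $\fp_{\Delta\setminus\{\beta_1\}}$ by Lemma~\ref{lem.arm}(1).
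\end{proof}

We close by making the criterion explicit in three families.

\begin{corollary}
Suppose that $\Phi$ is irreducible and $H$ is indecomposable.
\begin{enumerate}
\item For regular nilpotent $N$, the variety $\Hess(N,H)$ is normal if and only if $\Sigma(H)\subseteq\{\alpha_1,\alpha_n\}$ in type $\mathrm A_n$, $\Sigma(H)\subseteq\{\alpha_1\}$ in type $\mathrm B_n$ with $n\ge2$, and $\Sigma(H)=\emptyset$ in all other types.
\item For regular $X\in\mathfrak{gl}_n(\C)$, the variety $\Hess(X,H)$ fails to be normal if and only if the square of a quadratic polynomial divides the characteristic polynomial of $X$ and some $\alpha_i$ with $2\le i\le n-2$ is maximal in $\Phi_H$.
\item The variety $\Hess(X_J)$ is normal if and only if $J=\emptyset$, or $\Phi$ has type $\mathrm A$ and $\Phi_J$ has type $\mathrm A_1$ or $\mathrm A_2$, or $\Phi$ has type $\mathrm B_n$ and $J$ consists of the short simple root.
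\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{T4} and Example~\ref{ex.Pet}.

For (2), a bad conjugate of $\fp_{\Delta\setminus\{\alpha_i\}}$ corresponds to a factorization $\chi=\chi_1\chi_2$ with $\deg\chi_1=i$ and $\deg\gcd(\chi_1,\chi_2)\ge2$. One exists exactly when $2\le i\le n-2$ and the square of a quadratic divides $\chi$. Such an $\alpha_i$ is not a leaf, so it lies in $\Sigma(H)$ exactly when it is maximal in $\Phi_H$.

In type A, (3) follows from (2). In the other types we use $\Sigma(H_\Delta)=\Delta$ and Proposition~\ref{prop.roots}. Every $W$-conjugate of $\Phi_J$ equals $v^{-1}(\Phi_J)$ for some $v$ with $v^{-1}(J)\subseteq\Phi^+$. By (R1), normality therefore requires that no $W$-conjugate of a root in $J$ have a coefficient greater than one. The highest root rules out long roots, and so all roots in the simply laced types. The highest short root rules out short roots in types $\mathrm C_n$ with $n\ge3$, $\mathrm F_4$, and $\mathrm G_2$. Apart from $J=\emptyset$, this leaves $J=\{\alpha_n\}$ in type $\mathrm B_n$. There $v^{-1}(\Phi_J^+)$ is a single short root, all of whose coefficients are at most one. So (R1) and (R2) hold for every maximal parabolic subalgebra.
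\end{proof}

\end{document}
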